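\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dto}{\overset{d}{\implies}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}

\title{\bf Asymptotic normality of the giant strong component\\ in sparse random digraphs via arc reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pittel and Poole proved that the numbers of vertices and arcs in the giant strong component of a supercritical sparse random digraph are jointly Gaussian in the limit, both in $D(n,m)$ and in $D(n,p)$. We give a short proof of their theorem, and obtain the two covariance matrices in closed form. A forward search from a few vertices, followed by a backward search among the vertices it missed, yields a linear relation between the fluctuations of the giant, of its descendant set and of its ancestor set. Reversing all arcs fixes the giant and interchanges the other two sets, and this symmetry forces the limit law. Apart from textbook probability, the only result we use is Karp's law of large numbers for the giant.
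\end{abstract}

\section{Introduction}

\subsection{Definitions and Main Results}

Both of our random digraphs have vertex set $[n]=\{1,\dots,n\}$. In $D(n,m)$ the arc set is a uniformly random $m$-subset of the $n(n-1)$ ordered pairs of distinct vertices. In $D(n,p)$ these pairs are arcs independently, each with probability $p$. The {\it strong components} of a digraph are the subdigraphs induced by the classes of mutually reachable vertices. An event holds {\it a.a.s.}\ if its probability tends to $1$ as $n\to\infty$, and $O_p$, $o_p$ denote orders of magnitude in probability. Vectors are rows.

We always assume that $c_n\to c\in(1,\infty)$. Let $\theta=\theta(c)$ be the positive root of $1-\theta=e^{-c\theta}$, let $\theta_n=\theta(c_n)$, and let $\bmu(c)=(\theta^2,c\theta^2)$. Put
\[
\rho=1-\theta,\qquad \lambda=c\rho,\qquad \gamma=1-\lambda\rho,\qquad \kappa=\gamma+\theta .
\]
The strictly concave function $1-e^{-cz}-z$ vanishes at $0$ and at $\theta$, so its slope $\lambda-1$ at $\theta$ is negative. Thus
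\begin{equation}\label{contract}
\lambda<1,\qquad \gamma-\theta=\rho(1-\lambda)>0 .
\end{equation}
Define
\begin{equation}\label{C}
\mathbf{C}=\theta^2\begin{pmatrix}\dfrac{\rho\kappa(1+\lambda)}{(1-\lambda)^2}&\dfrac{\lambda\kappa}{1-\lambda}\\[3mm] \dfrac{\lambda\kappa}{1-\lambda}&c\gamma\end{pmatrix},
\qquad \mathbf{R}=\begin{pmatrix}1&c\\0&1\end{pmatrix},
\end{equation}
and
\[
\mathcal{B}(c)=\mathbf{R}^T\mathbf{C}\mathbf{R},\qquad \mathbf{B}(c)=\mathcal{B}(c)-c\,\bmu'(c)^T\bmu'(c).
\]

Karp~\cite{Karp} and \L uczak~\cite{Luczak} showed that for $c>1$ there is a.a.s.\ a single strong component of linear size. Its Gaussian limit law is due to Pittel and Poole~\cite{PP}. Here is their theorem, with explicit matrices in place of their integral expressions.

\begin{theorem}\label{main}
The matrices $\mathbf{B}(c)$ and $\mathcal{B}(c)$ are continuous in $c$ and positive definite. Let $V_1$ and $A_1$ be the sets of vertices and arcs of the largest strong component, and let
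\[
\mathbf{W}_n=\left(\frac{|V_1|-\theta_n^2n}{\sqrt n},\ \frac{|A_1|-c_n\theta_n^2n}{\sqrt n}\right).
\]
{\bf (i)} In $D(n,m=c_nn)$ we have $\mathbf{W}_n\dto\cN(\mathbf{0},\mathbf{B}(c))$.

\noindent{\bf (ii)} In $D(n,p=c_n/n)$ we have $\mathbf{W}_n\dto\cN(\mathbf{0},\mathcal{B}(c))$.
\end{theorem}

We quote one result on random digraphs, Karp's law of large numbers~\cite{Karp}: {\it for fixed $c>1$, the largest strong component of $D(n,c/n)$ has $\theta^2n+o_p(n)$ vertices, and the second largest has $o_p(n)$.} Only the following consequence is needed. Let $\delta=\theta^2/2$, and call a strong component {\it large} if it has at least $\delta n$ vertices.

\begin{fact}\label{unique}
Each of $D(n,m=c_nn)$ and $D(n,p=c_n/n)$ a.a.s.\ has exactly one large strong component.
\end{fact}

\begin{proof}
Fix $\epsilon>0$ so small that $\theta(c-\epsilon)^2>\delta$ and $\theta(c-\epsilon)^2+\delta>\theta(c+\epsilon)^2$. In the standard monotone coupling, our digraph a.a.s.\ contains $D(n,(c-\epsilon)/n)$ and is contained in $D(n,(c+\epsilon)/n)$. The giant of the former lies in a large component. All large components lie in the giant of the latter, which has no room for a second one.
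\end{proof}

\subsection{The undirected case and earlier work}

The central limit theorem for the giant component of $G(n,p)$ goes back to Stepanov~\cite{Stepanov}, and for $G(n,m)$ to Pittel~\cite{Pittel}. It now has several short proofs, among them those of Bollob\'as and Riordan~\cite{BR} by a random walk, of R\'ath~\cite{Rath} by a generating function identity, and of Anastos, Erde, Kang and Pfenninger~\cite{AEKP} by local approximation.

A strong component is the intersection of a descendant set and an ancestor set. Either set alone is the outcome of a Reed--Frost epidemic, whose final size is well understood; see von Bahr and Martin-L\"of~\cite{BML}. The obstacle, emphasized in~\cite{PP}, is the dependence between the two sets. Pittel and Poole got around it by passing to the $(1,1)$-core and following a deletion process that finds this core. Their analysis requires asymptotic enumeration of digraphs, partial differential equations for the means and covariances, exponential supermartingales and a local limit theorem. A separate structural argument then compares the core with the giant. We know of no other proof.

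Our proof returns to the two searches. Their analysis in Section~\ref{sec:search} is a version of the embedding method of Sellke~\cite{Sellke} and Scalia-Tomba~\cite{ST}. Starting from a slowly growing set of vertices is also a known device, used recently by Ma and Sun~\cite{MS}. The passage to $D(n,m)$ by monotonicity is an idea of Nerman~\cite{Nerman}, applied to random graphs by Janson~\cite{Janson}. In each case we prove what we need. What we believe to be new is the use of arc reversal to solve for the law of the intersection, whose internal structure is never examined.

\subsection{Switching to an intersection of two searches}

From now until Section~\ref{sec:convert} we work in $D(n,p=c_n/n)$, and we add a loop at each vertex independently with probability $p$. The adjacency matrix then has $n^2$ i.i.d.\ entries. The $O_p(1)$ loops do not affect reachability, so they make no difference to Theorem~\ref{main}{\bf (ii)}.

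For $U\subseteq[n]$, let $e(U)$ count the arcs with both ends in $U$. Let $\cD(U)$ be the set of vertices reachable from $U$, and $\cA(U)$ the set of vertices that can reach $U$; both contain $U$. With $r=\lceil\ln n\rceil$, put
\[
S^+=\cD([r]),\qquad S^-=\cA([r]),\qquad S=S^+\cap S^- .
\]

\begin{theorem}\label{switch}
We have $|S|-|V_1|=o_p(\sqrt n)$ and $e(S)-e(V_1)=o_p(\sqrt n)$.
\end{theorem}

This is a by-product of the forward search, and is proved in Section~\ref{sec:switch}.

\subsection{Finding the law of the intersection}

Introduce the scaled parameters
\[
X=\frac{|S|-\theta_n^2n}{\sqrt n},\quad Y=\frac{e(S)-c_n|S|}{\sqrt n},\quad
X^\pm=\frac{|S^\pm|-\theta_nn}{\sqrt n},\quad Y^\pm=\frac{e(S^\pm)-c_n|S^\pm|}{\sqrt n}.
\]

\begin{theorem}\label{lawS}
We have $(X,Y)\dto\cN(\mathbf{0},\mathbf{C})$.
\end{theorem}

By Theorem~\ref{switch}, $\mathbf{W}_n=(X,Y+c_nX)+o_p(1)$. So these two theorems give Theorem~\ref{main}{\bf (ii)}, from which we deduce part {\bf (i)} in Section~\ref{sec:convert}.

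Here is the idea behind Theorem~\ref{lawS}. Reversing all arcs preserves the law of the digraph, interchanges $S^+$ and $S^-$, and leaves $S$ and $e(S)$ unchanged. Therefore
\begin{equation}\label{reverse}
(X,Y,X^+,Y^+)\overset{d}{=}(X,Y,X^-,Y^-).
\end{equation}
The arcs with tails in $S^+$ determine $S$, and the other arcs then determine $S^-\setminus S$. This will show that $X^-$ is asymptotically a linear function of $X$ and $X^+$ plus independent Gaussian noise. By \eqref{reverse}, the passage from $X^+$ to $X^-$ is thus one step of a {\it stationary} autoregression, and by \eqref{contract} the step is a contraction. In Section~\ref{sec:char} we conclude that $X^+$ is a multiple of $X$ plus an independent Gaussian variable. Since $X^+$ is itself Gaussian in the limit, so is $X$. The same computation handles the arcs.

\subsection{The covariance parameters as $c\downarrow1$}

For $c=1+\epsilon$, $\epsilon\downarrow0$, we have $\theta\sim2\epsilon$, $1-\lambda\sim\epsilon$, $\gamma\sim3\epsilon$ and $\kappa\sim5\epsilon$. Hence, in both models, the limiting covariance matrix of the scaled pair $(|V_1|,|A_1|-|V_1|)$ has the leading terms
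\[
\begin{pmatrix}40\epsilon&60\epsilon^2\\60\epsilon^2&92\epsilon^3\end{pmatrix}.
\]
The constants $40$ and $60$ agree with the computer expansion reported in the arXiv version of~\cite{PP}. The last constant, which is not part of their main theorem, appears there as $272/3$.

A heuristic check, not used below, supports the value $92$. Counting subdivisions of cubic kernels gives a strong component on $k\approx4\epsilon^2n$ vertices excess $x$ with weight roughly proportional to $(k^3/4n)^x/(x!)^2$. So the conditional mean of $x$ has slope $3\epsilon/2$ in $k$, and its conditional variance is $2\epsilon^3n$. This predicts the constant $(3/2)^2\cdot40+2=92$.

\section{Search Processes}\label{sec:search}

\subsection{Reading a random matrix}

Each search will read, row by row, an $n\times\nu$ matrix of independent Bernoulli$(p)$ entries, $p=c_n/n$. Let $L(t)$ be the number of ones in the first $t$ rows, and $N(t)$ the number of columns that contain at least one of them. Uniformly for $t,\nu\le n$,
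\begin{equation}\label{means}
E[N(t)]=\nu\bigl(1-(1-p)^t\bigr)=\nu\bigl(1-e^{-c_nt/n}\bigr)+O(1),\qquad E[L(t)]=c_n\nu t/n .
\end{equation}
Put $t_0=\lfloor\theta_nn\rfloor$ and
\[
\Phi(t)=\frac{\bigl(N(t)-\theta_n\nu,\ L(t)-c_nN(t)\bigr)}{\sqrt n},\qquad
\bSig=\begin{pmatrix}\theta\rho&0\\0&c\theta(1-\lambda)\end{pmatrix}.
\]

\begin{lemma}\label{matrix}
Suppose that $\nu\le n$ and $\nu/n\to\alpha>0$. Then

\noindent{\bf (i)} $\Phi(t_0)\dto\cN(\mathbf{0},\alpha\bSig)$;

\noindent{\bf (ii)} for each fixed $K$,
\[
\sup_{|x|\le K}\Bigl\|\Phi\bigl(\lfloor\theta_nn+x\sqrt n\rfloor\bigr)-\Phi(t_0)-\alpha x\bigl(\lambda,\,c(1-\lambda)\bigr)\Bigr\|=o_p(1).
\]
\end{lemma}

\begin{proof}
{\bf (i)} By \eqref{means}, $E[\Phi(t_0)]\to\mathbf{0}$. The pair $(N(t_0),L(t_0))$ is a sum of $\nu$ independent copies of $(1_{\{J>0\}},J)$, where $J$ is Binomial$(t_0,p)$. The law and all moments of $J$ converge to those of Poisson$(c\theta)$. In the limit, the variances of $1_{\{J>0\}}$ and $J$ are $\theta\rho$ and $c\theta$, and their covariance is $c\theta\rho$. So the covariance matrix of $(1_{\{J>0\}},J-c_n1_{\{J>0\}})$ tends to $\bSig$, and Lyapunov's central limit theorem applies.

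{\bf (ii)} Fix $x$ and let $t=\lfloor\theta_nn+x\sqrt n\rfloor$. Both $|N(t)-N(t_0)|$ and $|L(t)-L(t_0)|$ are binomial with mean, and hence variance, $O(\sqrt n)$. By \eqref{means} and Chebyshev's inequality,
\[
\frac{N(t)-N(t_0)}{\sqrt n}\to\alpha\lambda x,\qquad \frac{L(t)-L(t_0)}{\sqrt n}\to\alpha cx
\]
in probability. The left sides are monotone in $x$ and the limits are continuous. Taking a fine finite grid, we see that the convergence is uniform on $[-K,K]$.
\end{proof}

Because of the supremum, part {\bf (ii)} may be used at any random time $\theta_nn+O_p(\sqrt n)$, however it depends on the matrix.

\subsection{The forward search}

Let $\mathcal{E}_j$ be the event that there is exactly one large strong component and that it contains vertex $j$. Given that the large component is unique, and given its size, its vertex set is uniformly distributed. So by Fact~\ref{unique}, uniformly in $k$,
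\begin{equation}\label{hit}
P(\mathcal{E}_1\cup\dots\cup\mathcal{E}_k)\ge1-(1-\delta)^k-o(1).
\end{equation}
In particular, a.a.s.\ $|S^+|\ge\delta n$.

\begin{lemma}\label{forward}
There are random vectors $\boldsymbol{\eta}=(\eta_1,\eta_2)\dto\cN(\mathbf{0},\bSig)$ such that
\begin{equation}\label{fwd}
(X^+,Y^+)=\Bigl(\frac{\eta_1}{1-\lambda},\ \eta_2+c\eta_1\Bigr)+o_p(1).
\end{equation}
Moreover, on the event $\mathcal{E}_1$, both $|S^+|-|\cD(\{1\})|$ and $e(S^+)-e(\cD(\{1\}))$ are $o_p(\sqrt n)$.
\end{lemma}

\begin{proof}
List the vertices one at a time. The next vertex is the least unlisted vertex that receives an arc from a listed one or, failing that, the least unlisted vertex. Let row $t$ of an $n\times n$ matrix record the arcs out of the $t$-th listed vertex, the columns being indexed by $[n]$. Each vertex is chosen using only the earlier rows, so the entries are independent Bernoulli$(p)$. We use Lemma~\ref{matrix} with $\nu=n$, and set $\boldsymbol{\eta}=\Phi(t_0)$.

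Let $k\in\{1,r\}$, $U=\cD([k])$ and $\tau=|U|$. While the listed set is a proper subset of $U$, either an arc leaves it or it misses a vertex of $[k]$, so the next vertex is also in $U$. Hence $U$ consists of the first $\tau$ listed vertices. The arcs with tails in $U$ have their heads in $U$, and these heads cover $U\setminus[k]$. Thus
\begin{equation}\label{balance}
\tau-k\le N(\tau)\le\tau,\qquad L(\tau)=e(U).
\end{equation}

The process $(n-N(t))(1-p)^{-t}$ is a martingale with variance $O(n)$ at $t=n$. By Doob's maximal inequality, $\max_t|N(t)-E[N(t)]|=O_p(\sqrt n)$. So by \eqref{means} and \eqref{balance}, $z=\tau/n$ satisfies
\[
1-e^{-c_nz}-z=O_p(n^{-1/2}).
\]
The function $z\mapsto(1-e^{-c_nz})/z=\int_0^{c_n}e^{-zy}\,dy$ equals $1$ at $\theta_n$, and its derivative on $(0,1]$ is at most $-\int_0^1ye^{-y}\,dy<0$. It follows that $\tau=\theta_nn+O_p(\sqrt n)$ on the event $\{\tau\ge\delta n\}$.

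Write $(x,y)=n^{-1/2}(\tau-\theta_nn,\ e(U)-c_n\tau)$. On the same event, \eqref{balance} and Lemma~\ref{matrix}{\bf (ii)} give
\[
(x,y)=\Phi(\tau)+o(1)=\boldsymbol{\eta}+x\bigl(\lambda,\,c(1-\lambda)\bigr)+o_p(1).
\]
Solving, we find that $(x,y)$ is given by the right side of \eqref{fwd}. For $k=r$ this proves \eqref{fwd}. On $\mathcal{E}_1$ it applies to both $k=1$ and $k=r$, with the same $\boldsymbol{\eta}$, and the last claim follows by subtraction.
\end{proof}

By \eqref{reverse} and \eqref{fwd}, we also have $(X^-,Y^-)=O_p(1)$.

\subsection{The backward search}

Let $\cF$ be the $\sigma$-field generated by $S^+$ and the arcs with tails in $S^+$. A path that starts in $S^+$ stays there, so $S$ and $e(S)$ are $\cF$-measurable. For each $U$, the event $\{S^+=U\}$ depends only on the arcs with tails in $U$. Hence, given $\cF$, the arcs with tails outside $S^+$ are still present independently with probability $p$.

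\begin{lemma}\label{backward}
There are random vectors $\boldsymbol{\xi}=(\xi_1,\xi_2)$ such that
\begin{align}
\gamma X^-&=X-\theta X^++\xi_1+o_p(1),\label{b1}\\
Y^--\lambda(1-\lambda)X^-&=Y+\xi_2+o_p(1),\label{b2}
\end{align}
and, for each $\mathbf{u}\in\mathbb{R}^2$,
\begin{equation}\label{b3}
E\bigl[e^{i\mathbf{u}\cdot\boldsymbol{\xi}}\,\big|\,\cF\bigr]=\exp\bigl(-\tfrac12\rho\,\mathbf{u}\bSig\mathbf{u}^T\bigr)+o_p(1).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\cF$, and let $Q=[n]\setminus S^+$ and $\nu=|Q|$. List all $n$ vertices anew, beginning with those of $S$ in increasing order. After that, the next vertex is the least unlisted vertex of $Q$ that sends an arc to a listed one or, failing that, the least unlisted vertex. Let row $t$ of an $n\times\nu$ matrix record the arcs from $Q$ into the $t$-th listed vertex. Each choice depends only on $\cF$ and the earlier rows, so the entries are conditionally independent Bernoulli$(p)$. Let $N,L,\Phi$ now refer to this matrix, and set $\boldsymbol{\xi}=\Phi(t_0)$.

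An arc from $S^+$ into $S^-$ has both ends in $S$. So while the listed set contains $S$ and is a proper subset of $S^-$, some arc enters it from an unlisted vertex, and the tail of every such arc is in $Q\cap S^-$. Hence $S^-$ consists of the first $\tau=|S^-|$ listed vertices. As $[r]\subseteq S$, a vertex of $Q$ is in $S^-$ exactly when it sends an arc into $S^-$. Therefore
\[
N(\tau)=|S^-|-|S|,\qquad L(\tau)=e(S^-)-e(S).
\]
Since $\nu=n-|S^+|$, these identities say that
\[
\Phi(\tau)=\bigl(X^--X+\theta_nX^+,\ Y^--Y\bigr).
\]

Lemma~\ref{matrix} holds for every sequence with $\nu/n\to\rho$, so it holds with $\alpha=\rho$ uniformly over $|\nu-(1-\theta_n)n|\le n^{2/3}$. By Lemma~\ref{forward}, our $\nu$ is a.a.s.\ in this range. Part {\bf (i)} now gives \eqref{b3}. Since $X^-=O_p(1)$, part {\bf (ii)} gives
\[
\Phi(\tau)=\boldsymbol{\xi}+\rho X^-\bigl(\lambda,\,c(1-\lambda)\bigr)+o_p(1).
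\]
Comparing the two expressions for $\Phi(\tau)$ yields \eqref{b1} and \eqref{b2}.
\end{proof}

\section{Characteristic Function of the Parameters of $S$}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{lawS}]
The variables $X^\pm,Y^\pm,\boldsymbol{\eta},\boldsymbol{\xi}$ are tight, and by \eqref{b1} and \eqref{b2} so are $X$ and $Y$. Take any subsequence along which they all converge jointly in distribution, and use the same letters for the limits. It suffices to show that the limit $(X,Y)$ has law $\cN(\mathbf{0},\mathbf{C})$.

The limits satisfy \eqref{reverse}, and they satisfy \eqref{fwd}, \eqref{b1} and \eqref{b2} without error terms. Also $\boldsymbol{\eta}$ has law $\cN(\mathbf{0},\bSig)$. By \eqref{b3}, $\boldsymbol{\xi}$ has law $\cN(\mathbf{0},\rho\bSig)$ and is independent of $(X,Y,X^+)$, which is a limit of $\cF$-measurable vectors.

Put $Z^\pm=X^\pm-X/\kappa$. As $\kappa=\gamma+\theta$, equation \eqref{b1} becomes
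\begin{equation}\label{AR}
\gamma Z^-=-\theta Z^++\xi_1 .
\end{equation}
By \eqref{reverse}, the characteristic function
\[
\varphi(\mathbf{u},s)=E\bigl[\exp\bigl(i\mathbf{u}\cdot(X,Y)+isZ^\pm\bigr)\bigr]
\]
is the same for both signs. So \eqref{AR} gives
\[
\varphi(\mathbf{u},s)=\varphi\Bigl(\mathbf{u},-\frac{\theta}{\gamma}\,s\Bigr)\exp\Bigl(-\frac{\theta\rho^2s^2}{2\gamma^2}\Bigr).
\]
Here $\theta/\gamma<1$ by \eqref{contract}. Iterating, and using the continuity of $\varphi$, we obtain
\[
\varphi(\mathbf{u},s)=\varphi(\mathbf{u},0)\,e^{-vs^2/2},\qquad v=\frac{\theta\rho^2}{\gamma^2-\theta^2}=\frac{\theta\rho}{\kappa(1-\lambda)} .
\]
Thus $Z^+$ has law $\cN(0,v)$, and $(X,Y)$, $Z^+$, $\xi_1$, $\xi_2$ are mutually independent.

By \eqref{b2} and the definition of $Z^-$,
\begin{equation}\label{sum}
\bigl(X^-,\ Y^--\lambda(1-\lambda)X^-\bigr)=(X/\kappa,\ Y)+(Z^-,\ \xi_2).
\end{equation}
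By \eqref{AR}, the two vectors on the right are independent, and the second has independent centered Gaussian coordinates with variances $v$ and $\rho c\theta(1-\lambda)$. By \eqref{reverse} and \eqref{fwd}, the left side is distributed as the centered Gaussian vector $(\eta_1/(1-\lambda),\ \eta_2+c\theta\eta_1)$. Dividing characteristic functions in \eqref{sum}, we see that $(X/\kappa,Y)$ is centered Gaussian with covariance matrix
\[
\begin{pmatrix}\dfrac{\theta\rho}{(1-\lambda)^2}&\dfrac{\theta^2\lambda}{1-\lambda}\\[3mm] \dfrac{\theta^2\lambda}{1-\lambda}&c\theta(1-\lambda)+c\theta^3\lambda\end{pmatrix}
-\begin{pmatrix}\dfrac{\theta\rho}{\kappa(1-\lambda)}&0\\[3mm]0&\rho c\theta(1-\lambda)\end{pmatrix}
=\theta^2\begin{pmatrix}\dfrac{\rho(1+\lambda)}{\kappa(1-\lambda)^2}&\dfrac{\lambda}{1-\lambda}\\[3mm] \dfrac{\lambda}{1-\lambda}&c\gamma\end{pmatrix}.
\]
Here we used $\kappa-1+\lambda=\theta(1+\lambda)$ and $1-\lambda+\theta\lambda=\gamma$. Multiplying the first coordinate by $\kappa$ gives the matrix $\mathbf{C}$ of \eqref{C}.
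\end{proof}

\section{Comparing $S$ with the Giant in $D(n,p)$}\label{sec:switch}

\begin{proof}[Proof of Theorem~\ref{switch}]
Let $\Delta=\bigl||S|-|V_1|\bigr|+|e(S)-e(V_1)|$ and $h(U)=|U|+e(U)$. On $\mathcal{E}_1$ we have $V_1=\cD(\{1\})\cap\cA(\{1\})\subseteq S$. A vertex or arc inside $S$ but not inside $V_1$ is either inside $S^+$ but not $\cD(\{1\})$, or inside $S^-$ but not $\cA(\{1\})$. So on $\mathcal{E}_1$,
\[
\Delta\le\bigl[h(S^+)-h(\cD(\{1\}))\bigr]+\bigl[h(S^-)-h(\cA(\{1\}))\bigr].
\]
On this event the first term is $o_p(\sqrt n)$ by Lemma~\ref{forward}. So is the second, because arc reversal preserves $\mathcal{E}_1$. Hence $P(\Delta>\epsilon\sqrt n,\ \mathcal{E}_1)\to0$ for each $\epsilon>0$. The vertices of $[r]$ play symmetric roles, so this probability is unchanged when $\mathcal{E}_1$ is replaced by $\mathcal{E}_j$, $j\le r$. By \eqref{hit}, for every fixed $k$,
\[
\limsup_{n\to\infty}P(\Delta>\epsilon\sqrt n)\le(1-\delta)^k .
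\]
Now let $k\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{main}{\bf (ii)}.

\section{From $D(n,p)$ to $D(n,m)$}\label{sec:convert}

\subsection{The covariance matrices}

Continuity of $\mathcal{B}$ and $\mathbf{B}$ is clear from their definitions. We check that they are positive definite. Implicit differentiation gives $\theta'=\theta\rho/(1-\lambda)$, so
\[
\bmu'=\mathbf{w}\mathbf{R},\qquad \mathbf{B}=\mathbf{R}^T(\mathbf{C}-c\,\mathbf{w}^T\mathbf{w})\mathbf{R},\qquad\text{where }\ \mathbf{w}=\theta^2\Bigl(\frac{2\rho}{1-\lambda},\,1\Bigr).
\]
Put $\beta=(1-\lambda)/(1+\lambda)$. From \eqref{C} we get $C_{12}/C_{11}=c\beta$ and $C_{22}-C_{12}^2/C_{11}=c\theta^2\beta>0$. Hence $\mathbf{C}$ and $\mathcal{B}$ are positive definite. Next, $w_2-c\beta w_1=\theta^2\beta$, and $\kappa>2\theta$ by \eqref{contract}. Therefore
\[
c\,\mathbf{w}\mathbf{C}^{-1}\mathbf{w}^T=\frac{cw_1^2}{C_{11}}+\frac{(w_2-c\beta w_1)^2}{\theta^2\beta}
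=\frac{4\lambda\theta^2}{\kappa(1+\lambda)}+\theta^2\beta<\frac{2\lambda}{1+\lambda}+\beta=1 .
\]
By the Cauchy--Schwarz inequality, $\mathbf{C}-c\,\mathbf{w}^T\mathbf{w}$ is positive definite, and so is $\mathbf{B}$.

\subsection{Asymptotic distribution in $D(n,m=c_nn)$}

\begin{proof}[Proof of Theorem~\ref{main}{\bf (i)}]
We return to digraphs without loops. Inequalities between vectors are coordinatewise. Fix $\mathbf{x}\in\mathbb{R}^2$. Call a digraph on $[n]$ {\it light} if the total numbers of vertices and arcs in its large strong components form a vector that is at most $n\bmu(c_n)+\sqrt n\,\mathbf{x}$. Deleting arcs preserves lightness. So
\[
G_n(y)=P\bigl(D(n,m+\lfloor y\sqrt n\rfloor)\text{ is light}\bigr)
\]
is non-increasing in $y\in\mathbb{R}$; here the number of arcs is truncated to $[0,n(n-1)]$. Let $\mathbf{W}$ have law $\cN(\mathbf{0},\mathbf{B})$, and define the continuous function
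\[
H(y)=P\bigl(\mathbf{W}+y\bmu'(c)\le\mathbf{x}\bigr).
\]
By Fact~\ref{unique}, it suffices to prove that $G_n(0)\to H(0)$. By Helly's selection theorem, every subsequence of $(G_n)$ has a further subsequence converging pointwise to a non-increasing function $G$. We must show that $G(0)=H(0)$.

Fix $t\in\mathbb{R}$, and let $\zeta$ be a standard normal variable independent of $\mathbf{W}$. We compute in two ways the limiting probability that $D(n,p)$ is light, where $p=(c_n+tn^{-1/2})/n$.

First, the number $M$ of arcs satisfies $(M-m)/\sqrt n\dto t+\sqrt c\,\zeta$. By monotonicity, $G_n(y_n)\to G(y)$ whenever $y_n\to y$ and $y$ is not one of the countably many jumps of $G$. Conditioning on $M$, we find that along our subsequence
\[
P(D(n,p)\text{ is light})=E\bigl[G_n\bigl((M-m)/\sqrt n\bigr)\bigr]\to E\bigl[G(t+\sqrt c\,\zeta)\bigr].
\]
Second, apply Theorem~\ref{main}{\bf (ii)} and Fact~\ref{unique} to the sequence $c_n+tn^{-1/2}$. We have $\sqrt n\,\bigl(\bmu(c_n+tn^{-1/2})-\bmu(c_n)\bigr)\to t\bmu'(c)$, and $\mathbf{W}+\sqrt c\,\zeta\bmu'(c)$ has law $\cN(\mathbf{0},\mathcal{B})$. Hence
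\[
P(D(n,p)\text{ is light})\to P\bigl(\mathbf{W}+(t+\sqrt c\,\zeta)\bmu'(c)\le\mathbf{x}\bigr)=E\bigl[H(t+\sqrt c\,\zeta)\bigr].
\]

The two limits agree for every $t$, so the entire function
\[
z\mapsto\int_{\mathbb{R}}\bigl(G(y)-H(y)\bigr)e^{-y^2/(2c)}e^{zy}\,dy
\]
vanishes on the real axis, and therefore on the imaginary axis. By uniqueness of Fourier transforms, $G=H$ almost everywhere. Since $G$ is monotone and $H$ is continuous, $G(0)=H(0)$.
\end{proof}

\end{document}
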